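\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tK}{\mathsf{K}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\lo}{\lambda_-}
\newcommand{\hi}{\lambda_+}

\title{A Plaquette Recursion for Counting and Sampling\\
Independent Sets on the Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-core model gives an independent set $I$ the weight
$\lambda^{|I|}$. On the square lattice $\Z^2$ it is expected to have
a phase transition at $\lambda\approx3.796$. Restrepo, Shin, Tetali,
Vigoda and Yang (2011) proved strong spatial mixing up to $2.3882$,
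and the best bound to date, due to Sinclair, Srivastava,
\v{S}tefankovi\v{c} and Yin, is $2.538$. Both proofs analyze Weitz's
tree of self-avoiding walks with the help of a computer.

We extend strong spatial mixing on $\Z^2$ to all $\lambda\le2.58$. In
place of Weitz's tree we use an exact recursion that removes a whole
$4$-cycle of constraints at each step. Five types of messages
suffice, and the contraction estimate reduces to $33$ numerical
inequalities, all listed here and checkable on a calculator. In the
same range the Gibbs measure is unique, and on finite induced
subgraphs of $\Z^2$ the partition function has a deterministic
approximation scheme and the Glauber dynamics mixes in $O(n\log n)$
steps.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $\lambda>0$ be an activity. The
hard-core model on $G$ is the distribution
$\mu(I)=\lambda^{|I|}/Z(G)$ on the independent sets of $G$, where the
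normalizing constant $Z(G)$ is the partition function. We are
concerned with the range of $\lambda$ in which the model on $\Z^2$
forgets its boundary condition. Decay of boundary influence is what
gives uniqueness of the infinite-volume Gibbs measure, and in its
strong form it also gives efficient algorithms for approximating
$Z(G)$ and sampling from $\mu$.

\subsection{Earlier bounds and the present result}

Write $\lambda_c(\Z^2)$ for the infimum of the activities at which
$\Z^2$ has more than one Gibbs measure. Series expansions put it near
$3.796$ \cite{BET}. Blanca, Chen, Galvin, Randall and Tetali
\cite{BCGRT} proved that it is at most $5.3506$.

In the other direction, Weitz \cite{Weitz} expressed marginals on any
graph as marginals on a tree of self-avoiding walks, and obtained
strong spatial mixing (SSM) on $\Z^2$ for $\lambda<1.6875$. Restrepo,
Shin, Tetali, Vigoda and Yang \cite{RSTVY} classified the vertices of
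this tree into $922$ types, gave each type its own potential
function, and reached $2.3882$. Vera, Vigoda and Yang \cite{VVY} found
better potentials by linear programming and reached $2.48$. Sinclair,
Srivastava, \v{S}tefankovi\v{c} and Yin \cite{SSSY} related SSM to the
growth rate of the tree, bounded that rate by $2.429$ through a large
computation, and reached $2.538$. Chen, Shao and Shi \cite{CSS}
recently proved zero-freeness of the partition function up to the
same value. We know of no larger bound, even for uniqueness alone.

We prove SSM on $\Z^2$ for all $\lambda\le2.58$, so that
$\lambda_c(\Z^2)\ge2.58$. The full statement, with its algorithmic
consequences, is Theorem~\ref{thm:main}. Our argument treats the
interval $[2.538,\,2.58]$, and for smaller activities we quote
\cite{SSSY}. The gain is modest, and the conjectured range remains
open.

The new ingredient is the recursion. The use of types comes from
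\cite{RSTVY}. The form of our contraction condition, and the use of
piecewise linear functions in it, follow \cite{RSTVY,VVY}. Deleting a
constraint and telescoping over its variables is familiar from work
on monotone formulas, such as that of Liu and Lu \cite{LL}. Formulas
like our \eqref{eq:rec} also arise in the cactus approximations of
statistical physics, which treat the three inputs as independent. We
choose the conditioning of the inputs so that the formula is exact on
$\Z^2$.

\section{Preliminaries and Outline of the Proof}

\subsection{Strong spatial mixing}

We identify a finite set $E\subset\Z^2$ with the subgraph it induces,
and write $\dist$ for the $\ell_1$ distance. For a feasible
configuration $\tau$ on $S\subset E$, let $\alpha^\tau_{E,v}$ be the
conditional probability that $v$ is unoccupied.

\begin{definition}
{\em SSM holds on $\Z^2$} at activity $\lambda$ if there are
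$C<\infty$ and $\gamma<1$ with the following property. For every
finite $E\subset\Z^2$, every $v\in E$, every $S'\subset S\subset E$,
and all feasible configurations $\tau,\eta$ on $S$ that agree off
$S'$,
\[
|\alpha^\tau_{E,v}-\alpha^\eta_{E,v}|\le C\gamma^{\dist(v,S')}.
\]
\end{definition}

\begin{theorem}[{\cite[Appendix A]{SSSY}}]\label{thm:sssy}
SSM holds on $\Z^2$ for every $\lambda<2.538$.
\end{theorem}

From now on we put $\lo=2.538$ and $\hi=2.58$, and assume
$\lambda\in[\lo,\hi]$ unless stated otherwise.

\subsection{The plaquette representation}

Color the unit squares of $\Z^2$ like a chessboard. Each site is a
corner of two black squares, and each edge is a side of one. The
centers of the black squares form a rotated square lattice $\LL$,
whose vertices and edges we call {\em nodes} and {\em bonds}. The
sites of $\Z^2$ are the midpoints of the bonds, and we identify each
site with its bond. Two sites are adjacent exactly when their bonds
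meet at a right angle.

Let $U$ be a finite set of nodes and $E$ a finite set of bonds, with
activities $\lambda_e\in[0,\lambda]$. Define
\[
Z(U,E)=\sum_I\prod_{e\in I}\lambda_e,
\]
where $I$ runs over the subsets of $E$ in which no two bonds meet at
a right angle at a node of $U$. If $U$ contains all endpoints of bonds
in $E$, this is the hard-core partition function of $E$. Bonds outside
$E$ are called {\em absent}.

A {\em message} is a tuple $M=(U,E,e,u)$, where $u$ is an endpoint of
the bond $e$. We think of arriving at $u$ along $e$, and denote the
bonds leaving $u$ to the left, to the right and straight ahead by $a$,
$b$ and $x$. Set $R(M)=0$ if $e\notin E$, and $R(M)=\lambda_e$ if
$e\in E$ and $u\notin U$. Otherwise set
\[
R(M)=\lambda_e\,\frac{Z(U,E\setminus\{e,a,b\})}{Z(U,E\setminus\{e\})}.
\]
The {\em value} of $M$ is $y(M)=\log(1+R(M))\in[0,\log(1+\lambda)]$.
If the other endpoint of $e$ is not in $U$, then
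\begin{equation}\label{eq:ratio}
e^{y(M)}=Z(U,E)/Z(U,E\setminus\{e\}).
\end{equation}

Suppose that $e\in E$ and $u\in U$. Let $U'=U\setminus\{u\}$, and let
$u_a,u_b,u_x$ be the far endpoints of $a,b,x$. The {\em children} of
$M$ are
\begin{gather*}
M_a=(U',E\setminus\{e,x\},a,u_a),\qquad
M_b=(U',E\setminus\{e,x,a\},b,u_b),\\
M_x=(U',E\setminus\{e,a,b\},x,u_x).
\end{gather*}
Denote their values by $y_a,y_b,y_x$.

\begin{lemma}[Plaquette recursion]\label{lem:rec}
With $Y=y_a+y_b$,
\begin{equation}\label{eq:rec}
R(M)=\frac{\lambda_e}{1+s},\qquad\text{where}\quad s=e^{-y_x}(e^Y-1).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_0=E\setminus\{e\}$. A subset of $E_0$ satisfies the constraint
at $u$ if and only if it avoids $\{a,b\}$ or it avoids $x$. By
inclusion--exclusion,
\[
Z(U,E_0)=Z(U',E_0\setminus\{a,b\})+Z(U',E_0\setminus\{x\})
-Z(U',E_0\setminus\{a,b,x\}).
\]
Call the last partition function $Z_0$. Since $u\notin U'$,
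\eqref{eq:ratio} applies to the children, and the first two terms
equal $e^{y_x}Z_0$ and $e^{Y}Z_0$. Also
$Z(U,E_0\setminus\{a,b\})=Z(U',E_0\setminus\{a,b\})=e^{y_x}Z_0$.
Dividing gives \eqref{eq:rec}.
\end{proof}

Define
\[
g_\lambda(s)=\log\Bigl(1+\frac{\lambda}{1+s}\Bigr),\qquad
m_\lambda(s)=-s\,g_\lambda'(s)=\frac{\lambda s}{(1+s)(1+s+\lambda)}.
\]
If $\lambda_e=\lambda$, then $y(M)=g_\lambda(s)$. Let $\partial$
denote the derivative with respect to the activity of a bond other
than $e$. For $Y>0$, the chain rule gives
\begin{equation}\label{eq:deriv}
|\partial y(M)|\le m_\lambda(s)\Bigl(|\partial y_x|+
\frac{|\partial y_a|+|\partial y_b|}{1-e^{-Y}}\Bigr).
\end{equation}
Since $(1+s)\,\partial\log R(M)=s\,\partial y_x-e^{Y-y_x}\partial Y$
and $e^{Y-y_x}\le1+s$, we also have the cruder bound
\begin{equation}\label{eq:crude}
|\partial y(M)|\le|\partial\log R(M)|
\le|\partial y_a|+|\partial y_b|+|\partial y_x|.
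\end{equation}

\subsection{Outline of the proof}

In Weitz's tree the site $x$ opposite $e$ appears twice, once below
$a$ and once below $b$. A worst-case analysis lets the two copies
behave differently, although they are the same site. In
\eqref{eq:rec} the site $x$ appears once, so this loss is avoided on
the black squares. The white squares, and some longer cycles, become
short cycles of $\LL$. We account for these in Section~\ref{sec:types}
by five types. Section~\ref{sec:criterion} gives a contraction
condition that implies SSM, and Section~\ref{sec:grid} verifies it.

\section{Types of Messages}\label{sec:types}

Given a message, choose coordinates on $\LL$ in which $u=(0,0)$ and
$e$ comes from $(0,-1)$. Name each bond by its midpoint, so that
\[
e=(0,-\tfrac12),\quad a=(-\tfrac12,0),\quad b=(\tfrac12,0),\quad
x=(0,\tfrac12).
\]
Call the message {\em basic} if the two bonds $(\pm\frac12,-1)$ are
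absent.

\begin{definition}
A basic message has type $t\in\{\tO,\tP,\tL,\tK,\tQ\}$ if, possibly
after exchanging left and right, the bonds in the second column of
the following table are absent. A message may have several types.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|ccc}
t&\text{further absent bonds}&M_a&M_b&M_x\\\hline
\tO&(-\frac12,-2),\ (\frac12,-2)&\tP&\tP&\tO\\
\tP&(-1,-\frac12),\ (-2,-\frac12)&\tQ&\tL&\tO\\
\tL&(-1,-\frac12)&\tK&\tL&\tO\\
\tK&(-\frac12,0)&\text{absent}&\tL&\tO\\
\tQ&(-\frac12,0),\ (-\frac12,1)&\text{absent}&\tL&\tK
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:types}
Every child of a message is basic. The children $M_a,M_b,M_x$ of a
basic message have types $\tL,\tL,\tO$. The children of a message of
type $t$ have the types shown in the table.
\end{lemma}

\begin{proof}
The bonds $e,x$ are absent in $M_a$ and $M_b$, and the bonds $a,b$
are absent in $M_x$. Hence all three children are basic. Bonds absent
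in $M$ remain absent in its children.

The point $(i,j)$ has coordinates $(j,-1-i)$ in the frame of $M_a$.
This map sends
\[
(-\tfrac12,-1)\mapsto(-1,-\tfrac12)\mapsto(-\tfrac12,0),\qquad
(-\tfrac12,-2)\mapsto(-2,-\tfrac12)\mapsto(-\tfrac12,1).
\]
Thus $M_a$ has type $\tL$, $\tP$, $\tK$ or $\tQ$ when $M$ is basic,
of type $\tO$, of type $\tL$ or of type $\tP$, respectively. The claims
about $M_b$ follow by reflection. In the frame of $M_x$ the point
$(i,j)$ becomes $(i,j-1)$. So $M_x$ has type $\tO$ when $M$ is basic,
and type $\tK$ when $M$ has type $\tQ$.
\end{proof}

Let $I_t=[0,1.28]$ for $t\in\{\tO,\tP,\tL\}$, and let
$I_t=[0.53,1.28]$ for $t\in\{\tK,\tQ\}$. Consider a message of type $t$
with $e\in E$ and $\lambda_e=\lambda$. Its value is at most
$\log(1+\hi)<1.28$. Since $s\le(1+\lambda)^2-1$, its value is at
least $0.18$. For the types $\tK$ and $\tQ$ we have $s\le\lambda$, and
$g_{\lo}(\hi)>0.53$. In all cases, therefore,
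\begin{equation}\label{eq:range}
y(M)\in I_t\cap[0.18,1.28].
\end{equation}

\section{A Sufficient Condition for SSM}\label{sec:criterion}

Let $f_t:I_t\to[0,\infty)$ be continuous functions, one for each type,
that are positive except possibly at $0$. A pair $(y,V)$ is
{\em $t$-admissible} if $y\in I_t$ and $0\le V\le f_t(y)$.

An {\em input for type $t$} consists of three pairs $(y_a,V_a)$,
$(y_b,V_b)$, $(y_x,V_x)$, each admissible for the type shown in row
$t$ of the table. The entry ``absent'' stands for the pair $(0,0)$,
and for $t=\tQ$ we also allow $(y_x,V_x)=(0,0)$. We require
$y_a,y_b,y_x\le\log(1+\lambda)$ and $Y=y_a+y_b>0$. For an input, put
\[
s=e^{-y_x}(e^Y-1),\qquad W=V_x+\frac{V_a+V_b}{1-e^{-Y}}.
\]

\begin{definition}
{\em Condition $(\star)$} holds at $\lambda$ if
$f_\tK\le\min\{f_\tL,f_\tP\}$ on $I_\tK$, and there is $\rho\in(0,1)$
such that for every type $t$ and every input for $t$,
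\[
\tag{$\star$} m_\lambda(s)\,W\le\rho\,f_t(g_\lambda(s)).
\]
\end{definition}

\begin{lemma}\label{lem:ssm}
If Condition $(\star)$ holds at $\lambda\in[\lo,\hi]$, then SSM holds
on $\Z^2$ at $\lambda$.
\end{lemma}

\begin{proof}
Fix a bond $z$ with activity $\theta\in[0,\lambda]$, give all other
bonds activity $\lambda$, and write $\partial=\partial/\partial\theta$.
Let $d(u)$ be the distance in $\LL$ from $u$ to the nearer endpoint of
$z$. Choose $\kappa$ with $\kappa f_t\ge1$ on the range
\eqref{eq:range} for every $t$. We claim that every message of type
$t$ with $e\in E$ and $e\ne z$ satisfies
\begin{equation}\label{eq:claim}
|\partial y(M)|\le\kappa\,\rho^{d(u)}f_t(y(M)).
\end{equation}

We use induction on $|U|$. If $u\notin U$, or if $a$ and $b$ are both
absent, the value is constant. Every partition function satisfies
$0\le\partial\log Z\le1$. Hence $|\partial\log R(M)|\le1$, which
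settles the case $d(u)=0$.

Now let $d=d(u)\ge1$. Then $z$ is not one of $a,b,x$, and the children
point to nodes at distance at least $d-1$ from $z$. Put
$V_i=|\partial y_i|/(\kappa\rho^{d-1})$ for $i=a,b,x$. By
Lemma~\ref{lem:types} and the induction hypothesis, each child whose
bond is present gives an admissible pair. An absent bond gives
$(0,0)$, which is admissible for $\tO$, $\tP$ and $\tL$. So the three
pairs form an input for $t$, unless $t\in\{\tP,\tL\}$ and $a$ is
absent. In that case $M$ also has type $\tK$, the pairs form an input
for $\tK$, and $f_\tK\le f_t$. Either way, \eqref{eq:deriv} and
$(\star)$ give \eqref{eq:claim}.

Next let $E\subset\Z^2$ be finite, let $U$ be the set of endpoints of
its bonds, and let $v\in E\setminus\{z\}$ have endpoints $u,u'$. If
$a,b$ are the bonds perpendicular to $v$ at $u$, then the odds that
$v$ is occupied are
\[
R_v=\lambda^{-1}R(U,E,v,u)\,R(U,E\setminus\{a,b\},v,u').
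\]
By Lemma~\ref{lem:types}, every grandchild of these two messages has
type $\tL$ or $\tO$. Moreover $d(u),d(u')\ge\frac12\dist(v,z)-1$,
because two corners of a square are within distance $2$. Apply
\eqref{eq:crude} twice and then \eqref{eq:claim}; when $z$ is close to
$v$, use $|\partial\log R|\le1$ instead. This gives
$|\partial\log R_v|\le C_1\rho^{\dist(v,z)/2}$, with $C_1$ independent
of $E$, $v$, $z$ and $\theta$. Integrating over $\theta$, we see that
deleting $z$ from $E$ changes the marginal at $v$ by at most
$\lambda C_1\rho^{\dist(v,z)/2}$.

Finally, fixing a site to be unoccupied amounts to deleting it, and
fixing it to be occupied amounts to deleting it with its neighbors.
If $D=\dist(v,S')\ge2$, then $\tau$ and $\eta$ produce two sets that
differ only at distance at least $D-1$ from $v$. Pass from each set to
their intersection, one site at a time. There are $4k$ sites at
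distance $k$ from $v$, so
\[
|\alpha^\tau_{E,v}-\alpha^\eta_{E,v}|
\le\lambda C_1\sum_{k\ge D-1}4k\,\rho^{k/2}.
\]
This decays exponentially in $D$. The case $D\le1$ is absorbed in the
constant.
\end{proof}

\section{Application to $\Z^2$}\label{sec:grid}

\begin{theorem}\label{thm:main}
For every $0<\lambda\le2.58$ the following hold.
\begin{enumerate}
\item SSM holds on $\Z^2$.
\item The hard-core model on $\Z^2$ has exactly one Gibbs measure.
\item Given an $n$-vertex induced subgraph $G$ of $\Z^2$ and
$\epsilon>0$, one can compute $Z(G)$ within a factor $1\pm\epsilon$
deterministically, in time polynomial in $n$ and $1/\epsilon$.
\item On every $n$-vertex induced subgraph of $\Z^2$, the Glauber
dynamics has mixing time $O(n\log n)$.
\end{enumerate}
\end{theorem}

We exhibit one family of functions $f_t$ that satisfies Condition
$(\star)$ throughout $[\lo,\hi]$.

\subsection{The potentials}

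Each $f_t$ is concave and piecewise linear. Table~\ref{tab:f} lists
its vertices, and the slope $B$ of the side that ends at each vertex.
These entries are exact. Comparing values at the vertices of $f_\tK$
shows that $f_\tK\le\min\{f_\tL,f_\tP\}$ on $I_\tK$.

\begin{table}[ht]
\centering\small
$\begin{array}{c|ccccccccc}
\hline
y&0&.600&.642&.688&.706&.722&.754&1.28\\
f_\tO&0&.9420&.9966&1.0426&1.0552&1.0608&1.0608&.7452\\
B&&1.57^*&1.3^*&1&.7&.35&0&-.6\\\hline
y&0&.563&.641&.678&.701&.744&1.044&1.28\\
f_\tP&0&.8445&.8991&.9065&.9019&.8761&.5761&.1041\\
B&&1.5^*&.7&.2&-.2&-.6&-1&-2\\\hline
y&0&.558&.602&.630&.650&.684&.733&1.044&1.28\\
f_\tL&0&.8649&.9089&.9229&.9249&.9164&.8870&.5760&.1040\\
B&&1.55^*&1&.5&.1&-.25&-.6&-1&-2\\\hline
y&.53&.842&.900&.956&.993&1.017&1.044&1.28\\
f_\tK&.1990&.5422&.5857&.6109&.6146&.6026&.5756&.1036\\
B&&1.1^*&.75^*&.45^*&.1&-.5&-1&-2\\\hline
y&.53&.822&.855&.933&1.28\\
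f_\tQ&.1940&.5152&.5350&.5350&.3268\\
B&&1.1^*&.6^*&0&-.6\\\hline
\end{array}$
\caption{The five potentials.}\label{tab:f}
\end{table}

We write $\ell(y)=A+By$ for the line through a side. To each side we
attach an activity $\hat\lambda$, equal to $\lo$ if the side is
starred and to $\hi$ otherwise. The next lemma allows us to check each
side at this one activity.

\begin{lemma}\label{lem:interval}
Fix $t$, $s>0$ and $W\ge0$, with $s\le\hi$ if $t\in\{\tK,\tQ\}$. If
$m_{\hat\lambda}(s)W\le\rho\,\ell(g_{\hat\lambda}(s))$ for every side
of $f_t$, then $(\star)$ holds for every $\lambda\in[\lo,\hi]$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=f_t(y)/(1-e^{-y})$. On a side, $\varphi'$ has the sign
of $q(y)=B(e^y-1)-\ell(y)$. If $B\le0$, then $q<0$. If $B>0$, then $q$
is increasing, and $q\ge0$ whenever $A\le0$.

Three starred sides have $A>0$. At their left ends $q$ is positive:
\[
1.3(e^{.6}-1)>.942,\qquad .45(e^{.9}-1)>.5857,\qquad
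.6(e^{.822}-1)>.5152.
\]
On each unstarred side with $B>0$, the function $q$ is negative at the
right end. The closest cases are $e^{.688}-1<1.0426$ and
$e^{.602}-1<.9089$. Thus $\varphi$ increases along the starred sides,
which come first, and decreases along the others.

Since $m_\lambda(s)=(1-e^{-g_\lambda(s)})\,s/(1+s)$, inequality
$(\star)$ says that $Ws/(1+s)\le\rho\,\varphi(g_\lambda(s))$. As
$\lambda$ runs over $[\lo,\hi]$, the point $g_\lambda(s)$ increases and
stays in $I_t$. If it lies on a starred side, then so does
$g_{\lo}(s)$, and $\varphi$ is no larger there. If it lies on an
unstarred side, the same is true of $g_{\hi}(s)$. The hypothesis
covers both cases.
\end{proof}

\subsection{Reduction to finitely many inequalities}

We separate $W$ from $\ell(g_{\hat\lambda}(s))/m_{\hat\lambda}(s)$ by a
linear function of $\log s$.

For a type $t$, let $F_t(Y)$ be the largest value of $V_a+V_b$ over
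pairs of the prescribed types with $y_a+y_b=Y$. The graph of $F_t$ is
obtained by joining the sides of the two potentials in order of
decreasing slope. In particular $F_\tK=F_\tQ=f_\tL$. For each vertex
of $F_t$ with $Y>0$, Table~\ref{tab:w} records
\[
r=\log(e^Y-1),\qquad w=\frac{F_t(Y)}{1-e^{-Y}}.
\]
For real $\sigma$, define
\[
h_t(\sigma)=\max\,(w+\sigma r)+\max\,(V_x-\sigma y_x).
\]
The first maximum is over these vertices. The second is over $(0,0)$
and the vertices of $f_\tO$, or of $f_\tK$ when $t=\tQ$.

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{rrr|rrr|rrr|rrr}
\multicolumn{3}{c|}{t=\tO}&\multicolumn{3}{c|}{t=\tP}&
\multicolumn{3}{c|}{t=\tL}&\multicolumn{3}{c}{t=\tK,\tQ}\\
Y&r&w&Y&r&w&Y&r&w&Y&r&w\\\hline
1.126&.7340&2.4997&.530&-.3582&.4716&.530&-.3582&.4837&.558&-.2915&2.0225\\
1.282&.9570&2.4888&1.088&.6772&1.5969&1.088&.6772&1.6044&.602&-.1914&2.0096\\
1.356&1.0580&2.4424&1.380&1.0902&1.8440&1.400&1.1168&1.8677&.630&-.1306&1.9745\\
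1.402&1.1195&2.3926&1.424&1.1486&1.8757&1.444&1.1748&1.8993&.650&-.0882&1.9351\\
1.488&1.2320&2.2633&1.457&1.1918&1.8824&1.502&1.2501&1.9228&.684&-.0184&1.8498\\
2.088&1.9557&1.3152&1.485&1.2282&1.8848&1.530&1.2860&1.9256&.733&.0782&1.7073\\
2.560&2.4795&.2256&1.505&1.2539&1.8765&1.586&1.3569&1.9287&1.044&.6101&.8889\\
&&&1.583&1.3531&1.8372&1.643&1.4281&1.9086&1.280&.9542&.1441\\
&&&1.617&1.3957&1.8108&1.677&1.4701&1.8830&&&\\
&&&2.013&1.8696&1.4009&1.701&1.4995&1.8581&&&\\
&&&2.324&2.2210&1.0008&1.750&1.5591&1.8029&&&\\
&&&2.560&2.4795&.4669&2.088&1.9557&1.3145&&&\\
&&&&&&2.560&2.4795&.2250&&&
\end{array}$
\caption{The vertices of $F_t$, with $r$ and $w$ rounded to four
decimals.}\label{tab:w}
\end{table}

\begin{lemma}\label{lem:vertex}
Suppose that $\sigma\ge0$, or that $t\in\{\tP,\tL\}$ and
$\sigma\ge-0.6$. Then every input for $t$ satisfies
$W\le h_t(\sigma)-\sigma\log s$.
\end{lemma}

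\begin{proof}
Let $r=\log(e^Y-1)$ and $p=1-e^{-Y}$, and put
$\psi(r)=F_t(Y)/p+\sigma r$. Since $\log s=r-y_x$,
\[
W+\sigma\log s\le\psi(r)+(V_x-\sigma y_x).
\]
The last term is largest at a vertex, so it remains to show the same
for $\psi$. On a side of $F_t$ with slope $k$,
\[
\psi'=k+\sigma-e^{-r}F_t,\qquad\psi''=e^{-r}(F_t-kp).
\]
Where $\psi'=0$, substitution gives $\psi''=kp+\sigma$. A local maximum
inside a side would therefore satisfy $0<F_t\le kp\le-\sigma$.

This is impossible if $\sigma\ge0$. If $t\in\{\tP,\tL\}$ and
$\sigma\ge-0.6$, it forces $k>0$ and $F_t\le0.6$, which happens only on
the first side. But there $kp\ge1.55(1-e^{-.53})>0.63$, a
contradiction.

For $t\in\{\tO,\tK,\tQ\}$ we must also consider $Y\to0$. On the first
side, $\psi=kY/p+\sigma r$ is increasing, so this limit does not
contribute.
\end{proof}

\begin{lemma}\label{lem:tangent}
Fix a side $\ell(y)=A+By$ of $f_t$, and let
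$H(s)=\ell(g_{\hat\lambda}(s))/m_{\hat\lambda}(s)$. Given $s_0>0$, put
\begin{equation}\label{eq:sigma}
\sigma=B+\frac{\ell(g_{\hat\lambda}(s_0))}{\hat\lambda}
\Bigl(\frac{1+\hat\lambda}{s_0}-s_0\Bigr),\qquad
C=H(s_0)+\sigma\log s_0.
\end{equation}
Then $H(s)\ge C-\sigma\log s$ for all $s>0$, provided that
$s,s_0\le\hi$ when $t\in\{\tK,\tQ\}$.
\end{lemma}

\begin{proof}
Write $c=1+\hat\lambda$, $y=g_{\hat\lambda}(s)$ and
$m=m_{\hat\lambda}(s)$, and let dots denote derivatives in $\log s$.
We have $\dot y=-m$ and $1/m=(s+1+c+c/s)/\hat\lambda$. Hence
\[
\dot H=-B+\frac{\ell(y)}{\hat\lambda}\Bigl(s-\frac cs\Bigr),\qquad
\hat\lambda\ddot H=\ell(y)\Bigl(s+\frac cs\Bigr)-Bm\Bigl(s-\frac cs\Bigr).
\]
So $C-\sigma\log s$ is the tangent at $s_0$, and it suffices to prove
$\ddot H\ge0$. This certainly holds if $\ell(y)\ge|B|m$.

If $A,B\ge0$, then $\ell(y)\ge By\ge B(1-e^{-y})\ge Bm$.

If $B<0$, then $\ell(\log c)\ge0$, so $\ell(y)\ge|B|(\log c-y)$.
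Moreover
\[
\log c-y=-\log\Bigl(1-\frac{\hat\lambda s}{c(1+s)}\Bigr)
\ge\frac{\hat\lambda s}{c(1+s)}\ge m.
\]

The remaining sides have $A<0<B\le1.1$ and belong to $f_\tK$ or
$f_\tQ$. Here $s^2\le\hi^2\le2c$, so $s-c/s\le\frac13(s+c/s)$. Also
$m\le\frac13$ and $y\ge0.53$. Thus $\ell(y)\ge0.194>B/9$, and again
$\ddot H\ge0$.
\end{proof}

\subsection{Verification}

Table~\ref{tab:check} has one row for each of the $33$ sides. It gives
an exact test point $s_0$, the numbers $\sigma$ and $C$ from
\eqref{eq:sigma}, the vertices $Y$ and $y_x$ that attain the two
maxima in $h_t(\sigma)$, and $h_t(\sigma)$ itself. The columns
$\sigma$, $h_t(\sigma)$ and $C$ are rounded to four decimals.

For example, the first side of $f_\tK$ is $\ell(y)=1.1y-0.384$, with
$\hat\lambda=2.538$. At $s_0=1.04$ we get $g=0.80831$, $\ell=0.50514$
and $1/m=3.53819$. Hence $\sigma=1.57010$ and $C=1.84887$, while
\[
h_\tK(\sigma)=0.88895+1.57010\times0.61007+0=1.84682.
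\]
This row has the smallest gap $C-h_t(\sigma)$ in the table.

\begin{table}[p]
\centering\small
$\begin{array}{c|r|r|r|rr|cc}
t&B&s_0&\sigma&Y&y_x&h_t(\sigma)&C\\\hline
\tO&1.57^*&2.28&1.3118&2.088&.600&4.0356&4.0485\\
&1.3^*&1.88&1.3007&1.488&.600&4.0274&4.0375\\
&1&1.71&1.1522&1.488&.642&3.9397&3.9438\\
&.7&1.56&.9988&1.402&.688&3.8662&3.8734\\
&.35&1.45&.7686&1.356&.688&3.7694&3.7770\\
&0&1.41&.4642&1.356&.706&3.6610&3.6663\\
&-.6&1.26&.0474&1.126&.722&3.5611&3.5651\\\hline
\tP&1.5^*&3.26&.8993&2.013&.688&3.5062&3.5164\\
&.7&1.99&.6344&1.617&.706&3.3036&3.3102\\
&.2&1.70&.3424&1.505&.722&3.1194&3.1233\\
&-.2&1.63&-.0013&1.485&.754&2.9450&2.9494\\
&-.6&1.48&-.2744&1.424&.754&2.8282&2.8325\\
&-1&1.35&-.5564&1.380&.754&2.7178&2.7574\\
&-2&.40&-.0962&1.457&.754&2.9010&3.1899\\\hline
\tL&1.55^*&2.50&1.1887&1.750&.642&3.8897&3.9044\\
&1&2.19&.8064&1.677&.688&3.5562&3.5625\\
&.5&2.06&.3859&1.643&.706&3.2425&3.2457\\
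&.1&1.89&.1015&1.586&.722&3.0539&3.0592\\
&-.25&1.67&-.0814&1.502&.754&2.9432&2.9460\\
&-.6&1.53&-.3159&1.444&.754&2.8272&2.8297\\
&-1&1.35&-.5564&1.400&.754&2.7266&2.7571\\
&-2&.40&-.0965&1.502&.754&2.9357&3.1897\\\hline
\tK&1.1^*&1.04&1.5701&1.044&0&1.8468&1.8489\\
&.75^*&.814&1.5392&1.044&.600&1.8464&1.8500\\
&.45^*&.668&1.5385&.733&.600&1.8465&1.8493\\
&.1&.563&1.4766&.733&.600&1.8788&1.8836\\
&-.5&.482&1.1339&.650&.642&2.1037&2.1106\\
&-1&.44&.7689&.630&.688&2.3878&2.3925\\
&-2&.35&.0160&.558&.722&3.0670&3.0768\\\hline
\tQ&1.1^*&1.08&1.5225&.733&0&1.8263&1.8285\\
&.6^*&.92&1.2080&.650&0&1.8285&1.8327\\
&0&.88&.6611&.630&0&1.8882&1.8913\\
&-.6&.51&.6538&.630&0&1.8891&1.8922\\\hline
\end{array}$
\caption{The $33$ inequalities $h_t(\sigma)<C$. Starred rows use
$\hat\lambda=2.538$, and the others use $\hat\lambda=2.58$.}
\label{tab:check}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
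For $\lambda<\lo$, part 1 is Theorem~\ref{thm:sssy}. Let
$\lambda\in[\lo,\hi]$, and take an input for a type $t$. If
$t\in\{\tK,\tQ\}$, then $s\le\lambda\le\hi$. Every row of
Table~\ref{tab:check} meets the hypotheses of Lemmas~\ref{lem:vertex}
and~\ref{lem:tangent}, and has $h_t(\sigma)\le C-10^{-3}$. So for every
side of $f_t$,
\[
W\le h_t(\sigma)-\sigma\log s\le H(s)-10^{-3}.
\]
All five potentials satisfy $f_t(y)\le\min\{1.07,\,1.57y\}$. Since
$1/(1-e^{-Y})\le1+1/Y$, this gives $W\le1.07+2.14+1.57<5$. Therefore
$W\le\rho H(s)$ with $\rho=5000/5001$. Lemma~\ref{lem:interval} now
gives Condition $(\star)$, and Lemma~\ref{lem:ssm} gives part 1.

The other parts are standard consequences of part 1, for any
$\lambda\le\hi$. The probability of a configuration on a fixed finite
set is a product of conditional one-site marginals. By SSM, it becomes
independent of the boundary condition on a large box as the box grows.
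This proves part 2; see \cite{Georgii}.

For part 3, enumerate the sites as $v_1,\dots,v_n$. Then $1/Z(G)$ is
the product over $i$ of the probability that $v_i$ is unoccupied in
$G-\{v_1,\dots,v_{i-1}\}$. Each factor is at least $1/(1+\lambda)$. By
SSM, restricting to a box of side $k=O(\log(n/\epsilon))$ around $v_i$
changes it by a relative error of at most $\epsilon/(4n)$. Inside the
box, a row-by-row transfer matrix computes the marginal exactly in
time $2^{O(k)}$. This way of using SSM on planar graphs appears in Yin
and Zhang \cite{YZ}.

For part 4 we use the main theorem of Chen, Liu and Vigoda \cite{CLV}.
For the hard-core model on graphs of bounded degree, it gives mixing
time $O(n\log n)$ if two bounds hold uniformly over all pinnings: the
nonzero one-site marginals are bounded below, and the largest
eigenvalue of the matrix of pairwise influences is bounded above. Here
the nonzero marginals are at least
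$\min\{1/(1+\lambda),\,\lambda/(1+\lambda)^5\}$. By SSM, the absolute
row sums of the influence matrix are
$O(\sum_{k\ge1}k\gamma^k)=O(1)$, which bounds the eigenvalue.
\end{proof}

\section{Concluding Remarks}

The statement one would like is SSM for every $\lambda$ below the
conjectured critical point $3.796$. We do not prove this, nor that the
transition on $\Z^2$ occurs at a single point. Rough calculations,
which are not part of the proof, suggest that our five types cannot
go much beyond $2.6$. Lemma~\ref{lem:rec} is exact, however, and types
that record longer cycles of $\LL$ can be added in the same way as in
\cite{RSTVY}.

Our recursion uses every edge between the sites that remain in a black
square. This is why parts 3 and 4 of Theorem~\ref{thm:main} concern
induced subgraphs, which are the graphs that boundary conditions
produce. We also make no claim about SSM on Weitz's tree above
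$2.538$, and the algorithm in part 3 does not use that tree.

\end{document}
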